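# The percolation threshold of random length worms in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical intensity of the random length worms model on $\mathbb Z^d$, up to constants depending only on $d$, for every $d\ge2$ and every length distribution. For $d\ge5$ it is comparable to $1/\mathbb E[L^2]$. In particular, an infinite second moment implies percolation at every positive intensity, which answers a question of Ráth and Rokob. We also obtain necessary and sufficient conditions for a subcritical phase when $d=2,3,4$.

## 1. Introduction

Let $L$ be a positive integer random variable with law $m$, and let $v>0$. From each site of $\mathbb Z^d$ start a Poisson$(v)$ number of independent simple random walks, called *worms*. The length of a worm, meaning its number of vertices counted with multiplicity, is an independent copy of $L$. Let $\mathcal S$ be the set of visited sites. Let $v_c$ be the infimum of the $v$ for which $\mathcal S$ has an infinite connected component.

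### Previous results

Ráth and Rokob [RR, Lemma 1.6] proved that
$$v_c\ge \frac1{(2d+1)\,\mathbb E[L^2]}.\tag{1.1}$$
Their main theorem [RR, Theorem 1.9] states that $v_c=0$ if $d\ge5$ and
$$m(\ell)=c\,\frac{(\log\log \ell)^{\varepsilon}}{\ell^3\log \ell}\,\mathbf 1\{\ell\ge\ell_0\}\tag{1.2}$$
with $\varepsilon>0$. They deduce this from a more general multiscale criterion, which does not reach $\varepsilon<0$ [RR, Remark 6.6]. They asked whether $\mathbb E[L^2]=\infty$ suffices [RR, Question 1.11]. Pete and Rokob [PR] proved the analogous statement on nonamenable unimodular transitive graphs, and recorded that the question on $\mathbb Z^d$ remained open.

More is known when the lengths live on a single scale. For geometric lengths, Cai and Zhang [CZ] found the order of the threshold in $d\ge3$. For the bond version in $d\ge4$, Bi, Cai, Li, Ráth and Zhang [BCLRZ] found its exact asymptotics along sequences of laws with $\mathbb E L\to\infty$ whose second moment is carried, uniformly, by lengths $O(\mathbb EL)$. These results do not cover laws with infinite second moment.

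In the subcritical direction, Chang [C], following Chang and Sapozhnikov [CS], gave a criterion for general Poisson models. It gives $v_c>0$ when the expected number of worms crossing an annulus of fixed aspect ratio is bounded over all scales.

### The result

Define
$$
\Theta=\begin{cases}
\ \sup_{n\ge1}\ n^{d/2}\,\mathbb P(L\ge n), & d=2,3,\\[4pt]
\ \sup_{n\ge1}\ \mathbb E[(L\wedge n)^2]/\log(en), & d=4,\\[4pt]
\ \mathbb E[L^2], & d\ge5.
\end{cases}
$$
Thus $\Theta\in[1,\infty]$. We use the convention $1/\infty=0$.

**Theorem.** *For each $d\ge2$ there are constants $0<c_d\le C_d<\infty$ such that, for every length distribution,*
$$\frac{c_d}{\Theta}\le v_c\le\frac{C_d}{\Theta},$$
*with one exception: if $d=2$ and $\mathbb E[L/\log(eL)]=\infty$, then $\mathcal S=\mathbb Z^2$ almost surely for every $v>0$.*

The theorem has the following consequences.

1. **For $d\ge5$, $v_c=0$ if and only if $\mathbb E[L^2]=\infty$.** This answers [RR, Question 1.11]. For the family (1.2), $v_c=0$ exactly when $\varepsilon\ge-1$. Applying the theorem to $L$ conditioned on $L\le n$ shows that the worms of length at most $n$ already percolate once $v\,\mathbb E[L^2;L\le n]>C_d$.

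2. **For $d=4$, $v_c>0$ if and only if $\mathbb E[(L\wedge n)^2]=O(\log n)$.** For example, $v_c=0$ whenever $\ell^3m(\ell)\to\infty$, however slowly. On the other hand, $v_c>0$ if $m$ is supported on the numbers $\ell=2^{2^i}$ with weights proportional to $\ell^{-2}\log \ell$. Neither (1.1) nor the annulus criterion applies to this law.

3. **For $d=2$, $v_c>0$ if and only if $\mathbb P(L\ge n)=O(1/n)$ and $\mathbb E[L/\log(eL)]<\infty$.** It was conjectured in [RR, §1.5] that the criterion is $\mathbb EL<\infty$. This is false, as $m(\ell)\asymp1/(\ell^2\log\ell)$ shows. The power-law conjectures made there for $d=3,4$ are true.

The main new work is the upper bound for $d\ge4$ (Section 3) and the lower bound for $d=4$ (Section 4). The lower bound for $d\ge5$ is (1.1). Section 5 treats $d=2,3$ by adapting known renormalisation arguments. We do not identify sharp constants as [BCLRZ] does in its setting.

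Section 3 uses the second moment method for oriented paths. This goes back to Kesten and to Cox and Durrett [CD], and Bäumler [B] used it for long-range percolation with independent edges. Here one worm makes many connections at once, and all length scales contribute. We orient the worms so that two chains can share worms only in the same order. We then bound the resulting transfer matrix, indexed by scales, using a maximal inequality.

## 2. Preliminaries

Constants $c,C>0$ depend only on $d$. Norms, distances and diameters are Euclidean, and $B(R)=\{x\in\mathbb Z^d:|x|\le R\}$. Let $X$ be simple random walk from $0$, and write
$$X[0,n)=\{X_t:0\le t<n\},\qquad p_t(x)=\mathbb P(X_t=x),\qquad g_n=\sum_{t<n}p_t .$$

We use the following standard estimates [LL]. First, $p_t(x)\le C(1+t)^{-d/2}$. Second, for each fixed $a$,
$$p_t(x)\ge c(a)\,t^{-d/2}\quad\text{if } t\ge t_0(a),\ |x|\le a\sqrt t,\ \text{and $x$ has the parity of $t$.}\tag{2.1}$$
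Third, for each $q\ge1$,
$$\mathbb P\Big(\max_{t\le n}|X_t|\ge R\Big)\le \frac n{R^2},\qquad \mathbb E\max_{t\le n}|X_t|^q\le C(q)\,n^{q/2}.\tag{2.2}$$

Let $\mu_\ell$ give mass $(2d)^{1-\ell}$ to each nearest-neighbour path $w=(w(0),\dots,w(\ell-1))$, and let $\mu=\sum_\ell m(\ell)\mu_\ell$. The worms form a Poisson process of intensity $v\mu$. We call a worm *present* if it occurs in this process, and we identify a worm with its trace when convenient. For finite $F\subset\mathbb Z^d$,
$$\mu_\ell(w\text{ meets }F)=\mathbb E\,|F-X[0,\ell)|,\tag{2.3}$$
where sums and differences of sets are Minkowski sums and differences.

By ergodicity, percolation has probability $0$ or $1$. Deleting or shortening worms only shrinks $\mathcal S$. The starting points alone percolate when $v>v_0:=-\log(1-p_c^{\rm site}(\mathbb Z^d))$.

## 3. The upper bound for $d\ge4$

### 3.1 Reduction

Let $j_0\ge1$ be a constant, large enough for the applications of (2.1) in this section. For $j\ge j_0$ put
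$$n_j=4^j,\qquad \lambda_j=v\,\mathbb P(3n_j<L\le3n_{j+1}),\qquad a_j=\lambda_jn_j^2,\qquad \rho_j=2^{(4-d)j}.$$

**Proposition 3.1.** *There is $A=A(d)$ such that $\mathcal S$ percolates whenever $\sum_{j=j_0}^Ka_j\ge A\sum_{j=j_0}^K\rho_j$ for some $K\ge j_0$.*

This implies the upper bound. Suppose that $\mathcal S$ does not percolate at intensity $v$. Then $v\le v_0$, and the inequality in the proposition fails for every $K$.

If $d\ge5$, then $\sum_j\rho_j<\infty$, so $v\,\mathbb E[L^2]\le Cv_0+C\sum_j a_j\le C$.

If $d=4$, then $\sum_{j\le K}a_j\le AK$ for all $K$, and in particular $a_j\le Aj$. For $4^K\le n<4^{K+1}$ we get
$$v\,\mathbb E[(L\wedge n)^2]\le Cv_0+C\sum_{j\le K}a_j+C\sum_{j>K}16^{K-j}a_j\le C(K+1).$$
In both cases $v\Theta\le C$, as required.

To prove the proposition, take the smallest $K$ satisfying its hypothesis. Subtracting the failed inequality at $k-1$ gives
$$\sum_{j=k}^Ka_j\ge A\sum_{j=k}^K\rho_j\qquad(j_0\le k\le K).\tag{3.1}$$
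For the rest of this section, scale indices lie in $\{j_0,\dots,K\}$.

### 3.2 A random chain of oriented worms

Shorten each worm of length in $(3n_j,3n_{j+1}]$ to its first $3n_j$ steps, and say that it has *type* $j$. Delete all other worms. Write $n=n_j$ and $r=\sqrt n=2^j$. Call a worm $w$ of type $j$ *oriented* if
$$\max_{0\le t\le n}|w(t)-w(n)|\le2r,\qquad (w(2n)-w(n))\cdot e_1>4r,\qquad \max_{2n\le t\le3n}|w(t)-w(2n)|\le2r.$$
These three events are independent. By (2.1) and (2.2), their intersection has probability $q_j\ge q$ for a constant $q>0$.

Keep only the oriented worms, and retain each of type $j$ with probability $q/q_j$. Let $\Lambda$ be the resulting intensity measure. From now on we consider only worms with $\Lambda(w)>0$. Put
$$M=q\sum_ja_j,\qquad \sigma_j=\frac{qa_j}{M}.$$
Then $\sigma$ is a probability vector, and (3.1) becomes
$$\sum_{j\ge k}\rho_j\le\frac{M}{qA}\sum_{j\ge k}\sigma_j .\tag{3.2}$$
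In particular $\sigma_K>0$.

For an oriented worm $w$ with $3n$ steps, set $n_w=n$. Define its entrance law, exit law and height by
$$\alpha_w=\frac1n\sum_{t=0}^{n-1}\delta_{w(t)},\qquad \beta_w=\frac1n\sum_{t=2n+1}^{3n}\delta_{w(t)},\qquad h(w)=w(n)\cdot e_1+2\sqrt n .$$
The measure $\alpha_w$ is supported on $\{x:x_1\le h(w)\}$, and $\beta_w$ is supported on $\{x:x_1>h(w)\}$. Define
$$Q(x,w)=M^{-1}\Lambda(w)\,n_w^2\,\alpha_w(x).$$
Summing first over the translates of a worm shows that the worms of type $j$ have total $Q(x,\cdot)$-mass $\sigma_j$. So $Q(x,\cdot)$ is a probability measure.

Define an auxiliary Markov chain as follows. Let $Y_0=0$. Given $Y_{i-1}$, sample $W_i$ from $Q(Y_{i-1},\cdot)$, and then sample $Y_i$ from $\beta_{W_i}$. The worms $W_i$ and $W_{i+1}$ both contain $Y_i$, and
$$h(W_i)<Y_i\cdot e_1\le h(W_{i+1}).\tag{3.3}$$
Thus the worms of the chain are distinct and appear in order of increasing height.

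The sequence $(Y_i)$ is a random walk, whose step $\xi$ can be sampled as follows. Choose $j$ with law $\sigma$. Take a walk $w$ of $3n_j$ steps conditioned to be oriented. Choose independent uniform times $a\in[0,n_j)$ and $b\in(2n_j,3n_j]$. Then $\xi=w(b)-w(a)$.

### 3.3 Fourier estimates

For $\theta\in\mathbb T=[-\pi,\pi]^d$ put
$$\varphi(\theta)=\mathbb E e^{i\theta\cdot\xi},\qquad \gamma_j(\theta)=\min(n_j,|\theta|^{-2}),\qquad \Gamma(\theta)=\sum_j\sigma_j\gamma_j(\theta).$$

**Lemma 3.2.** *For all $\theta\in\mathbb T$ we have $|1-\varphi(\theta)|\ge c\,\Gamma(\theta)|\theta|^2$. If $|\theta|\le2^{-K}$, then*
$$|1-\varphi(\theta)|\ge c\,\Gamma(\theta)\big(|\theta|^2+2^{-K}|\theta_1|\big).$$

*Proof.* Condition on the type $j$, and write $n=r^2=n_j$. We have $\xi=\zeta+\eta$, where $\zeta=w(2n)-w(n)$. The vector $\eta$ is independent of $\zeta$ and satisfies $|\eta|\le4r$. It has each parity with probability $1/2$, because $n$ is even.

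Let $x$ belong to the cube $9re_1+\{1,\dots,r\}^d$. Then $(x-\eta)_1>4r$ and $|x-\eta|\le Cr$. So (2.1) gives
$$\mathbb P(\xi=x\mid j)\ge cr^{-d}.\tag{3.4}$$
Restricting the expectation to this cube, we obtain
$$\mathbb E[1-\cos(\theta\cdot\xi)\mid j]\ge c\Big(1-\prod_{i=1}^d\Big|\frac{\sin(r\theta_i/2)}{r\sin(\theta_i/2)}\Big|\Big)\ge c\min(1,r^2|\theta|^2)=c\,\gamma_j(\theta)|\theta|^2 .$$
Averaging over $j$ proves the first claim.

Now let $|\theta|\le2^{-K}$, so that $\Gamma(\theta)=\Gamma_0:=\sum_j\sigma_jn_j$. By reflection symmetry, $\mathbb E\xi=\kappa e_1$ for some $\kappa$. Since $\xi_1>0$ always, (3.4) gives
$$\kappa\ge c\sum_j\sigma_j2^j\ge c\,2^{-K}\Gamma_0.$$
Also $\mathbb E|\xi|^2\le C\Gamma_0$, because we conditioned on events of probability at least $q$. Taylor's formula and the first claim give
$$\kappa|\theta_1|\le|1-\varphi(\theta)|+C\Gamma_0|\theta|^2\le C|1-\varphi(\theta)|.$$
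This proves the second claim. ∎

Define the symmetric matrices
$$J_{jk}=\int_{\mathbb T}\frac{\gamma_j(\theta)\gamma_k(\theta)}{|1-\varphi(\theta)|^2}\,d\theta,\qquad \widetilde J_{jk}=\frac{\sqrt{\sigma_j\sigma_k}}{M}\,J_{jk}.$$

**Lemma 3.3.** *The entries of $J$ are finite, and the $\ell^2$ operator norm of $\widetilde J$ is at most $C/A$.*

*Proof.* Let $k(\theta)$ be the smallest $k\in[j_0,K]$ with $2^k|\theta|\ge1$, and let $k(\theta)=K$ if there is none. Put $\mathbb T_k=\{\theta:k(\theta)=k\}$. We claim that
$$\int_{\mathbb T_k}\frac{\Gamma^2}{|1-\varphi|^2}\,d\theta\le C\rho_k.\tag{3.5}$$

On the part of $\mathbb T_k$ where $|\theta|\ge2^{-K}$, we have $2^{-k}\le|\theta|\le C2^{-k}$, and the integrand is at most $C|\theta|^{-4}$. This part contributes at most $C\rho_k$.

The ball $|\theta|<2^{-K}$ lies in $\mathbb T_K$. By Lemma 3.2 and scaling, it contributes at most
$$C\rho_K\int_{|u|\le1}\frac{du}{(|u|^2+|u_1|)^2}\le C\rho_K\int_{u'\in\mathbb R^{d-1},\ |u'|\le1}\frac{du'}{|u'|^2}.$$
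The last integral is finite since $d\ge4$. This proves (3.5). The entries of $J$ are finite because $\gamma_j\le\gamma_K\le\Gamma/\sigma_K$.

Let $f=(f_j)$ be a nonnegative vector, and put
$$f_k^*=\max_{j_0\le i\le k}\ \frac{\sum_{j\ge i}\sigma_jf_j}{\sum_{j\ge i}\sigma_j}.$$
For $\theta\in\mathbb T_k$, the sequence $j\mapsto\gamma_j(\theta)$ is nondecreasing, and it is constant for $j\ge k$. It is therefore a nonnegative combination of the sequences $\mathbf 1\{j\ge i\}$ with $i\le k$. Hence $\sum_j\sigma_jf_j\gamma_j(\theta)\le f_k^*\,\Gamma(\theta)$. It follows that
$$\sum_{j,k}\sigma_jf_j\,J_{jk}\,\sigma_kf_k\le C\sum_k\rho_k(f^*_k)^2\le\frac{CM}{A}\sum_k\sigma_k(f_k^*)^2\le\frac{4CM}A\sum_k\sigma_kf_k^2 .$$
The first inequality uses (3.5). The second follows from (3.2), because $(f_k^*)^2$ is nonnegative and nondecreasing in $k$. The third is Doob's $L^2$ inequality on the probability space $(\{j_0,\dots,K\},\sigma)$, for the filtration whose $i$-th $\sigma$-field has atoms $\{j_0\},\dots,\{i-1\},\{i,\dots,K\}$.

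The norm of a symmetric matrix with nonnegative entries is the maximum of its quadratic form over nonnegative unit vectors. The lemma follows. ∎

### 3.4 The second moment

Let $N_w$ be the number of copies of $w$ in the thinned process. These are independent Poisson variables with means $\Lambda(w)$. Define
$$Z_t=\sum_{w_1,\dots,w_t}\mathbb P(W_1=w_1,\dots,W_t=w_t)\prod_{i=1}^t\frac{N_{w_i}}{\Lambda(w_i)} .$$
The worms in a chain are distinct, so $\mathbb EZ_t=1$. If $W'$ is an independent copy of $W$, then
$$\mathbb EZ_t^2=\mathbb E\prod_{w\in\{W_1,\dots,W_t\}\cap\{W'_1,\dots,W'_t\}}\Big(1+\frac1{\Lambda(w)}\Big).$$
Expand the product. By (3.3), any set of common worms appears in the same order in both chains. Therefore $\mathbb EZ_t^2\le1+\sum_{k\ge1}T_k$, where
$$T_k=\sum_{u_1,\dots,u_k}\frac{\mathbb P\big(u_1,\dots,u_k\text{ appear in this order in }(W_i)_{i\ge1}\big)^2}{\Lambda(u_1)\cdots\Lambda(u_k)} .$$

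Let $U(x)=\sum_{i\ge0}\mathbb P(Y_i=x)$. For a finitely supported probability measure $\beta$, put
$$G(\beta,u)=\sum_x(\beta*U)(x)\,Q(x,u).$$
Each worm appears at most once in the chain. So, by the Markov property, the probability in $T_k$ equals
$$G(\delta_0,u_1)\prod_{i=2}^kG(\beta_{u_{i-1}},u_i).$$

We sum first over the translates of each worm. Write $\hat\beta$ for the Fourier transform of $\beta$. For fixed $u$ and $\beta$,
$$\sum_{z\in\mathbb Z^d}\frac{G(\beta,u+z)^2}{\Lambda(u+z)}
=\frac{\Lambda(u)n_u^4}{M^2}\sum_z\Big(\sum_x(\beta*U)(x)\,\alpha_u(x-z)\Big)^2
\le\frac{C\Lambda(u)n_u^4}{M^2}\int_{\mathbb T}\frac{|\hat\beta|^2|\hat\alpha_u|^2}{|1-\varphi|^2}\,d\theta.\tag{3.6}$$
To justify the inequality, apply Parseval's identity with $U$ replaced by $\sum_is^i\,\mathbb P(Y_i=\cdot)$, where $0<s<1$. Then use $|1-\varphi|\le|1-s\varphi|+(1-s)\le2|1-s\varphi|$, and let $s\uparrow1$.

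The right side of (3.6) does not change when $\beta$ is translated. We can therefore apply (3.6) successively to $u_k,u_{k-1},\dots,u_1$. This introduces integration variables $\theta_k,\dots,\theta_1$ and leaves sums over worms starting at $0$. The worm $u_i$ carries the factor
$$CM^{-2}\Lambda(u_i)\,n_{u_i}^4\,|\hat\alpha_{u_i}(\theta_i)|^2\,|\hat\beta_{u_i}(\theta_{i+1})|^2,\qquad\text{where }\theta_{k+1}:=0 .$$

With $\psi(\theta)=d^{-1}\sum_{l=1}^d\cos(\theta\cdot e_l)$, summing a geometric series gives
$$\mathbb E\Big|\frac1{n_j}\sum_{t<n_j}e^{i\theta\cdot X_t}\Big|^2=\frac1{n_j^2}\sum_{s,t<n_j}\psi^{|s-t|}\le\min\Big(1,\frac4{n_j(1-\psi)}\Big)\le\frac{C\gamma_j(\theta)}{n_j}.$$
On worms of type $j$ we have $\Lambda\le\lambda_j\mu_{3n_j+1}$. Moreover, $|\hat\alpha_u|$ and $|\hat\beta_u|$ depend on disjoint sets of increments of $u$. Hence
$$\frac1{M^2}\sum_{\substack{u\text{ of type }j\\u(0)=0}}\Lambda(u)\,n_j^4\,|\hat\alpha_u(\theta)|^2|\hat\beta_u(\theta')|^2\le\frac{Ca_j}{M^2}\gamma_j(\theta)\gamma_j(\theta')\le\frac{C\sigma_j}M\gamma_j(\theta)\gamma_j(\theta').$$

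Put $I_j=\int_{\mathbb T}\gamma_j|1-\varphi|^{-2}d\theta$. This is finite, since $\gamma_j\ge c$ implies $I_j\le CJ_{jj}$. Integrating over $\theta_1,\dots,\theta_k$ gives
$$T_k\le\Big(\frac CM\Big)^k\sum_{j_1,\dots,j_k}I_{j_1}\sigma_{j_1}J_{j_1j_2}\sigma_{j_2}\cdots J_{j_{k-1}j_k}\sigma_{j_k}n_{j_k}
=\frac{C^k}M\big\langle x,\widetilde J^{\,k-1}y\big\rangle,$$
where $x_j=I_j\sqrt{\sigma_j}$ and $y_j=n_j\sqrt{\sigma_j}$ do not depend on $k$.

By Lemma 3.3, $\sum_kT_k<\infty$ once $A=A(d)$ is large enough. Then
$$\inf_t\mathbb P(Z_t>0)\ge\inf_t\frac1{\mathbb EZ_t^2}>0.$$
If $Z_t>0$, the cluster of the origin in $\mathcal S$ contains a point with first coordinate at least $t$. So this cluster is infinite with positive probability. Proposition 3.1 is proved. ∎

## 4. The lower bound for $d=4$

Throughout this section $d=4$. Two long worms meet less often than their volumes suggest, by a logarithmic factor. A direct count of chains loses this gain when two long worms are joined through short ones. We recover it by thickening the worms and counting only induced paths.

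### 4.1 Thickened walks

The next lemma is a version of the classical logarithmic intersection estimate in four dimensions.

**Lemma 4.1.** *Let $r\ge2$ be an integer, let $s=r^4$, and let $X'$ be an independent copy of $X$. Then*
$$\mathbb E\,\big|X[0,s)+B(r)-X'[0,s)\big|\le \frac{Cs^2}{\log r}.$$

*Proof.* We may assume that $r$ is large. Let $\chi(x)=|x|^{-2}\mathbf 1\{r^{3/2}\le|x|\le r^2\}$. For $1\le k\le r^2$ put
$$x_k=X_{kr^2},\qquad D_k=r+\max_{(k-1)r^2\le t\le kr^2}|X_t-x_k|,\qquad V_k=\sum_{0\le t<s}\chi(X_{kr^2+t}-x_k).$$
The balls $x_k+B(D_k)$ cover $X[0,s)+B(r)$. For each $k$, the variables $D_k$ and $V_k$ are independent. By (2.3), it suffices to bound the expected $\mu_s$-measure of the worms meeting these balls.

*Step 1.* We show that, for a constant $c_0>0$,
$$\mathbb P(V_k<c_0\log r)\le C/\log r.\tag{4.1}$$
The variable $V_k$ has the law of $\sum_{t<s}\chi(X_t)$. Let $R$ range over the powers of $2$ in $[2r^{3/2},r^{7/4}]$. There are at least $c\log r$ of them. Let $\tau_R$ be the first time at which $|X_t|\ge R$. Let $E_R$ be the event that
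$$|X_{\tau_R+t}-X_{\tau_R}|<R/2\quad\text{for all }0\le t\le R^2/16 .$$
By (2.2), $\mathbb P(E_R)\ge3/4$. The event $E_R$ is independent of the walk up to $\tau_R$ and is determined by the walk up to $\tau_{2R}$. So these events are independent. By Chebyshev's inequality, at least half of them occur, except with probability at most $C/\log r$.

On $E_R$, the interval $[\tau_R,\tau_R+R^2/16]$ ends before $\tau_{2R}$, and $\chi(X_t)\ge(2R)^{-2}$ throughout it. It thus contributes at least $1/64$ to $\sum_t\chi(X_t)$. Finally, since $\mathbb E\tau_R\le CR^2$, all the times $\tau_{2R}$ are less than $s$ except with probability at most $Cr^{7/2}/s=Cr^{-1/2}$. This proves (4.1).

*Step 2.* Call $k$ *good* if $D_k\le r^{3/2}$ and $V_k\ge c_0\log r$. Fix $X$, and let $F$ be the union of the balls with good indices.

Suppose that $k$ is good, $z\in x_k+B(D_k)$, and $u:=|X_t-x_k|\in[r^{3/2},r^2]$. Then $|X_t-z|\le2u$. Summing (2.1) over times in $[u^2/2,u^2)$ gives $g_s(X_t-z)\ge cu^{-2}$. Hence
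$$\sum_{t<2s}g_s(X_t-z)\ge c\log r\qquad\text{for all }z\in F.$$
The number of pairs $t,t'<2s$ with $X_t=w(t')$ has $\mu_{2s}(dw)$-integral $4s^2$. Applying the strong Markov property when $w$ first hits $F$, we obtain
$$4s^2\ge c\log r\cdot\mu_s(w\text{ meets }F).$$

*Step 3.* For $D\ge1$ we have $\mu_s(w\text{ meets }B(D))\le C(sD^2+D^4)$. To see this, cut the walk in (2.3) into $\lceil s/D^2\rceil$ pieces with at most $\lceil D^2\rceil$ vertices each, and use (2.2).

By (4.1) and independence, the expected total contribution of the balls whose indices are not good is therefore at most
$$Cr^2\Big(\frac{s\,\mathbb ED_1^2}{\log r}+\frac{s\,\mathbb ED_1^6}{r^6}+\mathbb ED_1^4\Big)\le\frac{Cs^2}{\log r}.$$
Together with Step 2, this proves the lemma. ∎

### 4.2 Classes and weights

For $i\ge0$ put
$$r_i=2^{2^i},\qquad s_i=r_i^4,\qquad b_i=r_i^{16}=r_{i+4}.$$
A length $\ell$, or a worm of that length, has *class* $0$ if $\ell<b_1$. It has class $i\ge1$ if $b_i\le\ell<b_{i+1}$. Every length $\ell$ of class $j$ satisfies $r_j^{16}\le C\ell$. The definition of $\Theta$ gives
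$$\mathbb E[L^2;\ L\text{ has class }j]\le\Theta\log(eb_{j+1})\le C\Theta\,2^j.\tag{4.2}$$

Call two worms of classes $i$ and $j$ *close* if their traces are at distance at most $r_{i\wedge j}$. Worms with intersecting or adjacent traces are close.

For finite $F$ define
$$\kappa_i(F)=\frac{2^i}{s_i}\,\mu_{s_i}\big(\operatorname{dist}(w,F)\le r_i\big),\qquad \kappa_j^*(F)=\max_{0\le i\le j}\kappa_i(F).$$
These set functions are monotone, subadditive and translation invariant. By (2.3) and Lemma 4.1,
$$\kappa_i(F)\le Cr_i^5|F|,\qquad \mathbb E\,\kappa_i(X[0,s_i))\le Cs_i.\tag{4.3}$$

If $\ell$ has class $j$, then
$$\mathbb E\,\kappa_j^*(X[0,\ell))\le C\ell.\tag{4.4}$$
Indeed, for $i\le j$, the variable $\kappa_i(X[0,\ell))$ is at most a sum of $\lceil\ell/s_i\rceil$ independent copies of $\kappa_i(X[0,s_i))$. By (4.3), this sum has mean at most $C\ell$ and variance at most $C\ell r_i^9$. The maximum of these sums over $i\le j$ therefore has mean at most
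$$C\ell+C\Big(\ell\sum_{i\le j}r_i^9\Big)^{1/2}\le C\ell.$$

Give a worm $w$ of length $\ell$ and class $j$ the weight $\|w\|=\ell+\kappa_j^*(w)$.

**Lemma 4.2.** *There is a constant $C_1$ such that, with $\delta=C_1v\Theta$, for every worm $w$ of class $i$ and every $j\ge0$,*
$$\sum_{\substack{w'\text{ of class }j\\ w'\text{ close to }w}}v\mu(w')\,\|w'\|\le\delta\,2^{|j-i|}\,\|w\|.$$

*Proof.* Let $h=i\wedge j$, and let $\ell$ have class $j$. Partition the times $0,\dots,\ell-1$ into at most $C\ell/s_h$ intervals, each of size at most $s_h$. If $w'$ is close to $w$, then for one of these intervals $I$ the piece $w'|_I$ is within distance $r_h$ of $w$.

The image of $\mu_\ell$ under restriction to $I$ is $\mu_{|I|}$. So, for each $I$, this event has $\mu_\ell$-measure at most $s_h2^{-h}\kappa_h(w)\le s_h2^{-h}\|w\|$.

Given the piece, the rest of $w'$ consists of two independent simple random walks issuing from its ends, each of length at most $\ell$. The piece itself has $\kappa_j^*$-value at most $Cr_j^9\le C\ell$. By subadditivity and (4.4), the conditional mean of $\|w'\|$ is at most $C\ell$. Therefore
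$$\sum_{w'\text{ close to }w}\mu_\ell(w')\,\|w'\|\le C\ell^2\,2^{-h}\|w\|.$$
Multiply by $v\,m(\ell)$, sum over $\ell$ of class $j$, and use (4.2). ∎

### 4.3 Induced paths

A sequence of distinct worms is an *induced path* if consecutive worms are close and no other two are close.

**Lemma 4.3.** *If an induced path $w_0,\dots,w_t$ has classes $i_0,\dots,i_t\le H$, then*
$$\sum_{a=1}^t|i_a-i_{a-1}|\le2H+12t.$$

*Proof.* For $1\le h\le H$, consider the maximal intervals of indices on which the class is less than $h$. Call such an interval an *$h$-valley* if it contains neither $0$ nor $t$. Let $\nu_h$ be the number of $h$-valleys.

There are at most $2+2\nu_h$ indices $a$ for which exactly one of $i_{a-1},i_a$ is less than $h$. Summing over $h$ gives
$$\sum_a|i_a-i_{a-1}|\le2H+2\sum_h\nu_h.$$
It remains to show that there are at most $6t$ pairs $(h,I)$ with $I$ an $h$-valley. For such a pair, let $j<h$ be the largest class in $I$.

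Suppose first that $h\le j+5$. The pair $(h,I)$ is determined by $h-j\in\{1,\dots,5\}$ together with the first index in $I$ of class $j$. So there are at most $5t$ such pairs.

Now suppose that $h\ge j+6$. The two worms on either side of $I$ have class at least $h$ and are not close. Their distance therefore exceeds $r_h=r_{h-1}^2$. They are joined through $|I|$ worms of diameter less than $b_{j+1}=r_{j+5}\le r_{h-1}$, with $|I|+1$ gaps of size at most $r_j\le r_{h-1}$. Hence $r_{h-1}^2<3|I|\,r_{h-1}$, and so $|I|>r_{h-1}/3\ge2^h$. For fixed $h$ the valleys are disjoint, so there are at most $\sum_{h\ge1}t\,2^{-h}=t$ such pairs. ∎

We now prove the lower bound. Assume that $v\Theta$ is small enough that $3\cdot4^{12}\delta\le1/2$. Let $w_0$ be the one-point worm at the origin. Let $\mathcal E(t,H)$ be the expected sum of $\|w_t\|$ over all induced paths $w_0,w_1,\dots,w_t$ in which $w_1,\dots,w_t$ are present and all classes are at most $H$.

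Distinct worms $w_1,\dots,w_t$ are all present with probability at most $\prod_av\mu(w_a)$. Fix a class sequence, and write $\Delta=\sum_a|i_a-i_{a-1}|$. Applying Lemma 4.2 successively to $w_t,\dots,w_1$ shows that this sequence contributes at most $\|w_0\|\,\delta^t\,2^{\Delta}$.

By Lemma 4.3, every sequence that contributes satisfies $2^\Delta\le4^{2H+12t}\,2^{-\Delta}$. The sum of $2^{-\Delta}$ over all class sequences with $i_0=0$ is at most $\big(\sum_{x\in\mathbb Z}2^{-|x|}\big)^t=3^t$. Thus
$$\mathcal E(t,H)\le C\,16^H\,(3\cdot4^{12}\delta)^t\le C\,16^H\,2^{-t}.\tag{4.5}$$

Consider the closeness graph on $w_0$ and the present worms. It is almost surely locally finite, by Lemma 4.2 and $\sum_j2^j/b_j<\infty$. If the origin lies in an infinite cluster of $\mathcal S$, then this graph has an infinite geodesic ray from $w_0$. Such a ray is an induced path.

Letting $t\to\infty$ in (4.5) shows that almost surely there is no such ray with bounded classes.

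A ray with unbounded classes would give, for infinitely many $H\ge1$, an induced path from $w_0$ whose last worm has class $H$ and whose classes are all at most $H$. The last worm has weight at least $b_H$. So the probability that such a path exists is at most
$$b_H^{-1}\sum_t\mathcal E(t,H)\le C\,16^H/b_H.$$
This is summable in $H$, and the Borel–Cantelli lemma excludes these rays too.

Hence $\mathcal S$ does not percolate, and $v_c\ge c/\Theta$. ∎

## 5. Dimensions two and three

If $d=2$, then $\mathbb E|X[0,\ell)|\ge c\,\ell/\log(e\ell)$ by [DE]. So if $\mathbb E[L/\log(eL)]=\infty$, then (2.3) gives $\mu(w\ni0)=\infty$, and every site is almost surely covered. This is the exceptional case of the theorem, and we exclude it from now on.

### 5.1 The lower bound

We apply the renormalisation of Gouéré [G] and Chang and Sapozhnikov [CS] to worms of bounded diameter, and restore the large worms at the end.

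Let $R\ge1$. Since $d\le3$, (2.2) gives
$$\mu_\ell\big(\operatorname{diam}w>R,\ w\text{ meets }B(30R)\big)\le CR^{d-4}\,\mathbb E\big[(\operatorname{diam}X[0,\ell))^4\big]\le CR^{d-4}\ell^2.$$
Also $\mathbb E[L^2;L\le R^2]\le C\Theta R^{4-d}$. Therefore
$$\mu\big(\text{length}\le R^2,\ \operatorname{diam}w>R,\ w\text{ meets }B(30R)\big)\le C\Theta.\tag{5.1}$$
The worms of length greater than $R^2$ that start in $B(40R)$ also have $\mu$-measure at most $C\Theta$. Hence
$$\mu\big(R<\operatorname{diam}w\le10R,\ w\text{ meets }B(30R)\big)\le C\Theta.\tag{5.2}$$

Let $R_k=10^k$. Let $\mathcal A_k(x)$ be the event that the union of the present worms of diameter at most $R_k$ contains a nearest-neighbour path from $x+B(R_k)$ to the complement of $x+B(2R_k)$. Such a path can be chosen inside $x+B(3R_k)$. So the event depends only on worms contained in $x+B(4R_k)$. Put $P_k=\mathbb P(\mathcal A_k(0))$.

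Fix a set of at most $C$ lattice points such that every point of $B(30R_k)$ is within distance $R_k$ of one of them. Suppose that $\mathcal A_{k+1}(0)$ occurs and that no worm counted in (5.2), with $R=R_k$, is present. The ends of a crossing path are more than $10R_k$ apart. So $\mathcal A_k(x)\cap\mathcal A_k(x')$ occurs for two points of our set with $|x-x'|>8R_k$. These two events are independent, and we get
$$P_{k+1}\le CP_k^2+Cv\Theta.$$
Also $P_0\le v|B(4)|\le Cv\Theta$. If $v\Theta$ is small enough, induction gives $P_k\le Cv\Theta$ for all $k$.

Let $u_k$ be the $\mu$-measure of the worms of length greater than $R_k^2$ that meet $B(3R_k)$. By (5.1),
$$\mathbb P\big(B(R_k)\text{ meets an infinite cluster of }\mathcal S\big)\le Cv\Theta+vu_k.\tag{5.3}$$
If $\mathcal S$ percolates, the left side tends to $1$. So it suffices to show that $\liminf_ku_k\le C\Theta$.

Let $R$ be large and $\ell>R^2$. By (2.1), a walk started in $B(3R)$ makes on average at least $cR^d\sum_{R^2/2\le t<\ell}t^{-d/2}$ visits to that ball before time $\ell$. The total number of visits to the ball has $\mu_{2\ell}$-integral $2\ell\,|B(3R)|$. The strong Markov property gives
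$$\mu_\ell\big(w\text{ meets }B(3R)\big)\le\begin{cases}C\ell R,&d=3,\\ C\ell/\log(e\ell/R^2),&d=2.\end{cases}$$
For $d=3$ this gives $u_k\le CR_k\,\mathbb E[L;L>R_k^2]\le C\Theta$ for large $k$, as required.

For $d=2$ it gives, for large $k$,
$$u_k\le Cu_k'+C\,\mathbb E\Big[\frac L{\log(eL)};\,L>R_k^4\Big],\qquad u'_k:=\mathbb E\Big[\frac{L}{\log(eL/R_k^2)};\,R_k^2<L\le R_k^4\Big].$$
The second term tends to $0$. For the first, write $h=\log_{100}L$. Then
$$\sum_{k\ge2}\frac{u_k'}{k\log k}\le\mathbb E\Bigg[L\sum_{\substack{k\ge2\\h/2\le k<h}}\frac1{(1+h-k)\,k\log k}\Bigg]\le C\,\mathbb E\Big[\frac L{\log(eL)}\Big]<\infty .$$
Since $\sum_k1/(k\log k)=\infty$, we have $\liminf_ku_k'=0$. Hence $\liminf_ku_k=0$, and $v_c\ge c/\Theta$. ∎

### 5.2 The upper bound

We use the single-scale "target shooting" construction of [RR, §1.4.1 and §6.4].

Suppose that $v\ell^{d/2}\,\mathbb P(L\ge\ell)\ge A$ for some $\ell$, where $A$ is a large constant. We show that $\mathcal S$ percolates. We may assume $v\le v_0$, which forces $\ell$ to be large.

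Put $R=\lfloor\sqrt\ell/2\rfloor$ and $n=R^2$. Keep the worms of length at least $\ell$, and shorten them to length $4n$. Consider the boxes $\mathcal Q_z=Rz+\{0,\dots,R-1\}^d$, for $z\in\mathbb Z^d$. Each box independently launches a Poisson number, with mean at least $cA$, of independent walks with uniform starting points.

Call a path $(y_s)_{0\le s<n}$ a *$z$-target* if
$$y_0\in\mathcal Q_z,\qquad\max_s|y_s-y_0|\le2R,\qquad\sum_{s,s'<n}g_n(y_s-y_{s'})\le C_2\,n^{3-d/2}.$$
For a simple random walk, the last sum has mean
$$\sum_{s,s',t<n}p_{t+|s-s'|}(0)\le Cn^{3-d/2},$$
because $d\le3$. By (2.2) and Markov's inequality, we can fix $C_2$ so that a walk started anywhere in $\mathcal Q_z$ forms a $z$-target with probability at least $1/2$.

Let $z,z'$ be neighbours, let $y$ be a $z'$-target, and let $w$ be a walk launched from $\mathcal Q_z$. Let $N$ count the pairs $(s,t)$ with $0\le s<n\le t<2n$ and $y_s=w(t)$. By (2.1), $\mathbb EN\ge cn^{2-d/2}$. By the Markov property,
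$$\mathbb EN^2\le Cn^{1-d/2}\sum_{s,s'<n}g_n(y_s-y_{s'})\le Cn^{4-d}.$$
So $\mathbb P(N>0)\ge c$.

On this event, let $\tau\in[n,2n)$ be the first time from $n$ onwards at which $w$ visits $y$. The point $w(\tau)$ is within distance $CR$ of $\mathcal Q_z$. By (2.1), $w(\tau+n)\in\mathcal Q_z$ with conditional probability at least $c$. Given this, $(w(\tau+n+s))_{0\le s<n}$ is a $z$-target with probability at least $1/2$. All the times used are less than $4n$.

Consequently, for any given $z'$-target $y$, with probability at least $1-e^{-cA}$ some worm launched from $\mathcal Q_z$ meets $y$ and contains a $z$-target.

Now explore the boxes. Declare the box at the origin good if one of its worms contains a $0$-target, and select such a target. At each later step, examine a previously unexamined box adjacent to a good box. Declare it good if one of its worms meets that neighbour's selected target and contains a target for the new box. In that case select this new target.

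Each step uses fresh worms, so it succeeds with conditional probability at least $1-e^{-cA}$. By [GM, Lemma 1], an exploration of this kind whose conditional success probabilities are all at least some $p>p_c^{\rm site}(\mathbb Z^d)$ produces infinitely many good sites with positive probability. All selected targets lie in one cluster of $\mathcal S$. So $\mathcal S$ percolates when $A$ is large, and $v_c\le C/\Theta$.

Together with (1.1) and Sections 3, 4 and 5.1, this proves the theorem. ∎
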